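\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Reductive overgroups of distinguished unipotent elements in classical groups of characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
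\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group of classical type over an algebraically closed field of characteristic two. We classify the connected reductive subgroups $X$ of $G$ which contain a distinguished unipotent element $u$, of any order, and lie in a proper parabolic subgroup. For these groups this solves a problem raised by Korhonen (J.~Group Theory, 2018), who treated elements of prime order. The natural module is obtained from irreducible modules and three explicit families of non-semisimple modules by attaching at most four trivial composition factors, and we determine exactly which of the resulting modules occur. The main step is to show that the Jordan blocks of $u$ of size greater than two can be read off from the composition factors for $X$. We also find that the subgroups in question can form arbitrarily high-dimensional families of conjugacy classes.
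\end{abstract}

\section{Introduction}

Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p>0$. A unipotent element of $G$ is called \emph{distinguished} when no nontrivial torus centralizes it. Following Serre, a subgroup is called \emph{$G$-irreducible} when no proper parabolic subgroup contains it. The $G$-irreducible reductive overgroups of distinguished elements can be approached through the maximal connected ones, which were classified in \cite{Thesis}. The others cannot, so one wants to know when they exist. The basic results are the following.

\begin{theorem}[\cite{TZ}, \cite{Kor}]\label{known}
Let $X<G$ be connected reductive, and let $u\in X$ be a distinguished unipotent element of $G$. If $u$ is regular in $G$, then $X$ is $G$-irreducible. The same holds if $u$ has order $p$, apart from two classes of subgroups $A_1<C_2$ with $p=2$.
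\end{theorem}

The regular case has been extended to disconnected groups in \cite{MT} and \cite{BMR}. Bate, B\"ohm, Martin and R\"ohrle \cite{BBMR} removed the condition on $u$ when $p$ exceeds the rank of $G$. In small characteristic the conclusion can fail: Korhonen \cite[Section 7]{Kor} constructed examples from tilting modules, and proposed to classify all of them. His examples lie in classical groups, and all but one have $p=2$. In this paper we carry out the classification for classical $G$ and $p=2$. We do not treat exceptional $G$ or odd $p$.

From now on $p=2$. Type $A$ is settled by Theorem \ref{known}, and the bijective isogeny $B_l\to C_l$ reduces type $B$ to type $C$. An element of $\SO(V)$ is distinguished there exactly when it is distinguished in $\Sp(V)$. So the problem is one about symplectic modules. A connected reductive subgroup containing a distinguished element is semisimple, and $\Sp_{2r}$ is a bijective image of $\operatorname{Spin}_{2r+1}$. We may therefore fix the following setting:
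\begin{quote}
$X$ is a simply connected semisimple group with no factor $C_r$ ($r\ge3$), and $u\in X$ is a distinguished unipotent element.
\end{quote}
We say that $u$ is \emph{distinguished on} a symplectic $X$-module $V$ if its image in $\Sp(V)$ is distinguished. For a factor of type $B_r$ or $D_r$, let $W$ be the natural irreducible module, of dimension $2r$. For $r\geq 3$ let $\Lambda$ be the nontrivial composition factor of $\wedge^2W$.

Let $H$ be a symplectic $X$-module with $H^X=0$, and let $Z$ be a subspace of $H^1(X,H)$. There is a corresponding symplectic module $V(H,Z)$, filtered by the trivial submodule $Z^*$, then $H$, then the trivial quotient $Z$ (Section \ref{sec:ext}). Suppose that all classes in $H^1(X,H)$ vanish on $\langle u\rangle$. Then $V(H,Z)=H\perp(Z^*\oplus Z)$ as a module for $u$, and $u-1\colon Z\to Z^*$ is given by a symmetric bilinear form $\beta_u$ on $H^1(X,H)$. Table \ref{tab:H1} gives this form for the irreducible modules which will concern us.

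\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|l|c|l|}
\hline
& $Y$ & $L$ & $u$ & $\dim H^1$ & $\beta_u$\\ \hline
1 & $A_1$, $B_r$ & $Y$ maps onto $\Sp(L)$ & any & $1$ & $\ne0$ iff $t$ is odd\\
2 & $G_2$ & dimension $6$ & regular & $1$ & $\neq0$\\
3 & $E_7$ & dimension $132$ & regular & $1$ & $\neq0$\\
4 & $B_6$ & $\Lambda$ & $(10,2)$ on $W$ & $1$ & $0$\\
5 & $D_6$ & $\Lambda$ & regular & $2$ & non-degenerate,\\
&&&&& not alternating\\ \hline
\end{tabular}
\caption{Irreducible modules $L$ for a simple factor $Y$ of $X$, up to Frobenius twist. In line 1, $t$ is the number of Jordan blocks of $u$ on $L$, and we exclude the case where $Y\to\Sp(L)$ is an isomorphism, in which $H^1=0$.}\label{tab:H1}
\end{table}

\begin{defn}\label{types}
We consider four types of symplectic $X$-modules $H$.
\begin{itemize}
\item[(a)] $H$ is irreducible and $u$ is distinguished on $H$.
\item[(b)] $H=E\otimes V(H',Kz)$, with the form $b_E\otimes(b+c\,f\otimes f)$. Here $E$ is a two-dimensional irreducible module for a factor $A_1$, and $H'$ is an orthogonal sum of modules from lines 1 and 2 of Table \ref{tab:H1} for other factors. The Jordan block sizes of $u$ on $H'$ are distinct, greater than $2$, and congruent to $2$ modulo $4$. Moreover $0\ne z\in H^1(X,H')$, the invariant linear form $f$ has $f(z)=1$, and $c\neq\beta_u(z,z)$.
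\item[(c)] $u$ is regular in a factor $B_5$. Up to Frobenius twist, $H$ is the uniserial module $\cB=W|\Lambda|W$ of dimension $64$ for this factor, with one of the forms $b_c$ ($c\neq1$) of Section \ref{sec:ext}.
\item[(d)] $u$ is regular in a factor $B_5$. Up to Frobenius twist, $H=\cM\oplus\cM^*$, where $\cM=\Lambda|W$ is uniserial of dimension $54$, with one of the forms $b'_c$ ($c\ne0$) of Section \ref{sec:ext}.
\end{itemize}
\end{defn}

Our main result is the following.

\begin{theorem}\label{main}
Let $V$ be a symplectic $X$-module. Then $u$ is distinguished on $V$ if and only if $V$ is isometric to a module $V(H,Z)$ such that:
\begin{enumerate}
\item $H$ is an orthogonal sum of modules of types \textup{(a)--(d)};
\item no Jordan block of $u$ occurs more than twice in $H\oplus(\dim Z)\cdot J_2$; in particular $\dim Z\le2$, and $Z=0$ if type \textup{(b)} occurs;
\item $Z=0$, or $\beta_u$ is non-degenerate and not alternating on $Z$.
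\end{enumerate}
The space $(H^1(X,H),\beta_u)$ is the orthogonal sum of the contributions of the summands of $H$. A summand of type \textup{(a)} contributes zero unless it is in Table \ref{tab:H1}. A summand of type \textup{(c)} or \textup{(d)} contributes a plane on which $\beta_u$ is non-degenerate and not alternating.
\end{theorem}

The modules of type (a) correspond to irreducible subgroups, and we take them as building blocks. They are studied in \cite{Thesis} and \cite{Kor20}; Lemma \ref{factor} below confines them to a short list. The subgroups lying in parabolic subgroups can now be read off.

\begin{cor}\label{parabolic}
Let $V=V(H,Z)$ be as in Theorem \ref{main}. The image of $X$ lies in a proper parabolic subgroup of $\Sp(V)$ if and only if $Z\neq0$ or $H$ is not a sum of pairwise non-isomorphic irreducible modules. If the image lies in $\SO(V)$, the same criterion holds there, with ``$Z\ne0$'' replaced by ``$V^X$ contains a nonzero singular vector''.
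\end{cor}

The characteristic two examples of \cite{Kor} are $E\perp E$ and modules $V(H,Z)$ with $H$ irreducible. They include an example for $D_6$ which is stated there without proof. The full list is much larger.

\begin{cor}\label{moduli}
For each $k\ge2$, some distinguished unipotent element of $\Sp_{k(k+3)+4}(K)$ lies in a $2(k-2)$-parameter family of pairwise non-conjugate semisimple subgroups, each contained in a proper parabolic subgroup. In $\Sp_{64}(K)$ there is such a one-parameter family of simple subgroups of type $B_5$.
\end{cor}

We now outline the proof of Theorem \ref{main}. The difficulty is that extensions can merge Jordan blocks, so that a priori the composition factors of $V$ need not resemble $V$. The next theorem rules this out.

\begin{theorem}\label{split}
Suppose that $u$ is distinguished on $V$, and let $M$ be a subquotient of the $X$-module $V$. Then $u$ has the same Jordan blocks of size greater than two on $M$ as on the direct sum of the composition factors of $M$.
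\end{theorem}

We prove this in Section \ref{sec:split}, by removing one simple factor of $X$ at a time. The factor in which $u$ has the largest order has only small composition factors. We control the extensions between them using tori normalized by $u$, on whose weight spaces a power of $u$ can have only odd Jordan blocks (Lemma \ref{torus}). In Section \ref{sec:proof} we deduce that only three kinds of nonsplit extensions occur in $V$, and we determine how they fit together. The corollaries are proved in Section \ref{sec:examples}.

\section{Notation}

Modules are rational and finite-dimensional, and $K$ also denotes the trivial module. A symplectic module carries a non-degenerate invariant alternating form $b$. We write $L(\lambda)$ and $V(\lambda)$ for irreducible and Weyl modules, with Bourbaki's labelling, and $L^{[i]}$ for a Frobenius twist. A uniserial module is written $L_1|\cdots|L_t$, with head $L_1$. The letter $Y$ denotes a simple simply connected group, usually a factor of $X$, and $u_Y$ is the component of $u$ in $Y$. We identify elements and subgroups of $B_r$ with their images in $\Sp(W)$. The weights of $W$ are $\pm\eps_i$. In type $A$ we also write $W$ for the natural module, and in type $D$ ``spin'' means half-spin.

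We write $J_d$ for a Jordan block of size $d$, and list block sizes as $(d_1,d_2,\dots)$. They are unchanged by Frobenius twists. A block is \emph{large} if $d>2$. Let $\rho_k(M)$ be the rank of $(u-1)^k$ on $M$. The $\rho_k(M)$ with $k\geq2$ determine the large blocks. For a $u$-stable subspace $M'$ we have
\begin{equation}\label{super}
\rho_k(M)\ge\rho_k(M')+\rho_k(M/M').
\end{equation}
If $u^q=1$ with $q$ a power of $2$, then $\rho_{q-1}$ counts the blocks $J_q$.

We use the following standard facts freely; see \cite{Jan}. We have $H^1(X,K)=H^2(X,K)=0$, and irreducible modules have no self-extensions. A nonsplit extension of irreducible $X$-modules is the tensor product of such an extension for one factor $Y$ with an irreducible module for the other factors. If $Y$ is not of type $A_1$, $B_2$ or $C_r$, then Frobenius twisting preserves $\Ext^1_Y$, and a module whose composition factors are all twists is itself a twist. A nontrivial self-dual irreducible module $L$ is symplectic, and an invariant alternating form on an isotypic module $L\otimes F$ is the product of the form on $L$ with a symmetric form on $F$.

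\section{Preliminaries on unipotent elements}

\begin{lemma}[\cite{GL}, \cite{Kor20}, \cite{Kor21}]\label{blocks}
Let $q$ be a power of $2$, and let $d,e\le q$.
\begin{enumerate}
\item $J_d\otimes J_e$ has $\min(d,e)$ blocks, of which $\max(0,d+e-q)$ have size $q$. One block has odd size if $de$ is odd, and none otherwise. For even $d$ we have $J_d\otimes J_2=2\cdot J_d$.
\item If $q/2<d\le q$ and $d\geq 2$, then
\begin{align*}
\wedge^2J_d&=\wedge^2J_{q-d}\oplus(d-q/2-1)\cdot J_q\oplus J_{3q/2-d},\\
S^2J_d&=\wedge^2J_{q-d}\oplus(d-q/2)\cdot J_q\oplus J_{q/2}.
\end{align*}
\end{enumerate}
\end{lemma}

Suppose that $d\ge4$ is even and that no large block occurs three times in $\wedge^2J_d$. By (ii), $d=q/2+2$. Applying (ii) to $J_{q/2-2}$ gives $q\le16$. So the possibilities are
\begin{equation}\label{wedge}
\wedge^2J_4=(4,2),\qquad\wedge^2J_6=(8,6,1),\qquad\wedge^2J_{10}=(16,14,8,6,1).
\end{equation}

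For unipotent $g\in\Sp(V)$, put $\varphi_d(x)=b((g-1)^{d-1}x,x)$ for $x\in\ker(g-1)^d$. This function is additive and $g$-invariant. It vanishes unless $d$ is even and $J_d$ occurs. For even $d$, let $U_d$ be the symplectic space on which $g$ has a single block $J_d$.

\begin{lemma}[{\cite{Hes}, \cite[Chapter 6]{LS}}]\label{dist}
The following are equivalent:
\begin{enumerate}
\item $g$ is distinguished in $\Sp(V)$;
\item $V$ is an orthogonal sum of spaces $U_d$, each occurring at most twice;
\item each block size $d$ of $g$ occurs at most twice and has $\varphi_d\neq0$.
\end{enumerate}
Unipotent elements of an orthogonal group $\mathrm{O}(V)$ are conjugate in $\mathrm{O}(V)$ if they are conjugate in $\Sp(V)$.
\end{lemma}

Thus $g$ is distinguished on $V'\perp V''$ if and only if it is distinguished on both summands and no block occurs more than twice in all. If $g$ is distinguished and $g^q=1$, then $\dim V\le q(q+2)/2$.

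The next two lemmas are closely related to the unipotent classes of $\GL_m.2$ \cite{Spa} and to the torus normalizers in \cite{SS}. We give direct proofs.

\begin{lemma}\label{torus}
Let $g\in\Sp(V)$ be distinguished, and let $S<\Sp(V)$ be a commutative group of semisimple elements normalized by $g$. Let $\chi\neq0$ be a weight of $S$ on $V$ whose $g$-orbit has length $2^a$. Then $-\chi$ lies in this orbit. The Jordan blocks of $g^{2^a}$ on $V_\chi$ have odd size, and each occurs at most twice. In particular, no nontrivial semisimple element commutes with $g$.
\end{lemma}

\begin{proof}
Let $V'$ be the sum of the weight spaces in the orbit. If $-\chi$ is not in the orbit, we get a torus centralizing $g$ by scaling $V'$ and the opposite orbit inversely. So $a\geq1$, and $h=g^{2^{a-1}}$ maps $\chi$ to $-\chi$. Now $V'$ is an orthogonal summand, induced from the module $V_\chi$ for $\theta=h^2$. A block $J_d$ of $\theta$ gives a block $J_D$ of $g$, where $D=2^ad$.

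Suppose that $d$ is even, and let $x\in V_\chi$ with $(\theta-1)^dx=0$. We have $(g-1)^{D-1}=(\theta-1)^{d-1}(1+g+\dots+g^{2^a-1})$. With $s=h+h^{-1}$, so that $\theta-1=hs$, we get
\[\varphi_D(x)=b((\theta-1)^{d-1}hx,x)=b(\theta^{d/2}s^{d-1}x,x)=b(s^{d-1}x,x)=0.\]
The last equality holds because $s^{d-1}$ is a sum of terms $h^i+h^{-i}$. By additivity and invariance $\varphi_D=0$ on $V'$. So $J_D$ does not occur there, by Lemma \ref{dist}.
\end{proof}

\begin{lemma}\label{model}
Let $d=2^am$, with $a\ge1$ and $m$ odd. Then $g$ normalizes a torus $S<\Sp(U_d)$ of rank $2^{a-1}$ with weight spaces $g^jM$ $(0\le j<2^a)$, where $g^{2^a}$ acts on $M$ as $J_m$. Both $g$ and $S$ preserve a quadratic form with polarization $b$.
\end{lemma}

\begin{proof}
On $M=K[\theta]/(\theta-1)^m$ define $f(\theta^i,\theta^j)=\binom{j-i+(m-1)/2}{m-1}$. This form is non-degenerate and satisfies $f(x,y)=f(\theta y,x)$. Induce $M$ from $\theta=g^{2^a}$ to $g$. Set $b(g^jx,g^{j+2^{a-1}}y)=f(x,y)$, and make all other pairs of spaces $g^jM$ orthogonal. This is $U_d$. Let $S$ consist of the isometries which are scalar on each $g^jM$, and take the quadratic form vanishing on each $g^jM$.
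\end{proof}

For alternating $F$, the following lemma is contained in the results of \cite{Kor20}.

\begin{lemma}\label{tensor}
Let $x\in\Sp(L)$ be unipotent, and let $y$ be a unipotent isometry of a non-degenerate symmetric bilinear space $F$. Put $g=x\otimes y$.
\begin{enumerate}
\item Suppose that $x$ has order $q\geq4$, that $y^q=1$, and that $g$ is distinguished. Then $x$ is distinguished and $\dim F\le2$. Hence $L\otimes F$ has the Jordan blocks of $(\dim F)\cdot L$.
\item If $L=U_d$ and $y^2=1$, then
$\varphi_d(v\otimes e)=\varphi_d(v)\bigl(b(e,e)+\tfrac d2\,b((y-1)e,e)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A torus centralizing $x$ centralizes $g$, so $x$ is distinguished. We may assume that $L=U_d$ with $q/2<d=2^am\le q$. By Lemmas \ref{torus} and \ref{model}, $J_m\otimes y^{2^a}$ has only odd blocks, each at most twice. If $m\geq3$, then $y^{2^a}=1$ by Lemma \ref{blocks}(i). If $m=1$, the same holds since $2^a=q$. So $\dim F\le2$.

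(ii) We have $(g-1)^{d-1}=(x-1)^{d-1}\otimes1+(x-1)^{d-2}x\otimes(y-1)$. Put $k=d/2$ and $s=x+x^{-1}$. On $L$,
\[(x-1)^{d-2}x=x^ks^{k-1}=s^{k-1}+k(x-1)^{d-1},\]
and $b(s^{k-1}v,v)=0$.
\end{proof}

\section{Modules of small dimension}

For a $Y$-module $V$, we call $[V,Y]/([V,Y]\cap V^Y)$ the \emph{$Y$-heart} of $V$. If $V$ is self-dual, then the heart is self-dual and has no trivial submodule or quotient.

\begin{lemma}\label{dual}
Let $V$ be a self-dual module for a semisimple group $Y$.
\begin{enumerate}
\item Suppose that $V$ has a subquotient $L|L'$ with $L'\not\cong L^*$. Then at least three composition factors of $V$ are among $L$, $L'$ and their duals.
\item Suppose that $V$ has at most two nontrivial composition factors, and that they are self-dual. Then the $Y$-heart is semisimple, with no trivial factor.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $L$ and $L'$ are self-dual and occur once. Let $A$ and $A'$ be the smallest submodules having $L$ and $L'$, respectively, as a composition factor. The given subquotient shows that $A'\subsetneq A$, and its dual shows that $A\subsetneq A'$.

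(ii) Let $L$ be a simple submodule of the heart. If it splits off, then the complement is simple or zero. If not, the heart has simple head $L$, and its other factors are $L$ and trivial ones. It is then a highest weight module in which $L$ occurs twice, which is impossible.
\end{proof}

\begin{lemma}\label{ext}
Let $\lambda\succ\mu$ and $\Ext^1_Y(L(\lambda),L(\mu))\neq0$. Then $\mu+2^k\alpha$ is a weight of $L(\lambda)$ for some simple root $\alpha$ and some $k\ge0$. Moreover:
\begin{enumerate}
\item Let $Y=B_r$ or $D_r$, with $r\ge4$. For arbitrary twists of the modules concerned, $\Ext^1$ vanishes between $W$ and $W$, and between a spin module and $K$, $W$ or a spin module. It also vanishes between a spin module and $\Lambda$ if $r\geq5$, and between $K$ and $W$ in type $D$. In type $B$, $\Ext^1(\Lambda^{[i]},W^{[j]})=0$ for $j<i$.
\item For $Y=\SL_r$, with $r\geq5$ odd, there are no nonsplit extensions among $K$ and the twists of the adjoint module.
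\item For $Y=E_7$, a twist of $L(\omega_7)$ has no nonsplit extension with $K$ or with a twist of $L(\omega_1)$ or $L(\omega_7)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonsplit extension $L(\lambda)|L(\mu)$ is generated from its highest weight vector by the divided powers $f_\alpha^{(2^k)}$, with $\alpha$ simple. Its weights above $\mu$ are weights of $L(\lambda)$. This gives the first claim. Recall also that $\Ext^1$ vanishes for incomparable weights.

For (i), compare coordinates. A root has at most two nonzero coordinates. The weights of $W$, $\Lambda$ and a spin module have one, at most two, and $r$ nonzero coordinates respectively, all of the same absolute value.

For (ii) and (iii), let $\theta$ be the highest root. The adjoint module in (ii) and $L(\omega_7)$ are Weyl modules, so they have $H^1=0$. Remove a common twist, and note that $\omega_7$ is not in the root lattice. It remains to consider $\mu=\theta$, with $\lambda$ divisible by $2$. Then $k=0$, and $\theta+\alpha$ is twice a weight. No simple root $\alpha$ has this property in these types.
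\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|}
\hline
$Y$ & Modules, up to Frobenius twist\\ \hline
$A_{n-1}$, $n$ odd & the adjoint module\\
$A_{n-1}$, $n$ even & $W$, $\wedge^2W$, their duals, $L(\omega_1+\omega_{n-1})$, and $\wedge^3W$ if $n=6$\\
$B_2$ & the two modules of dimension $4$\\
$B_r$ ($r\geq3$), $D_r$ ($r\ge4$) & $W$, $\Lambda$, spin modules, and $L(\omega_3)$ if $Y=B_5$ and $u$ is regular\\
$G_2$; $F_4$; $E_6$; $E_7$; $E_8$ & dimensions $6,14$; \ $26,26$; \ $78$; \ $56,132$; \ $248$\\ \hline
\end{tabular}
\caption{Possible composition factors.}\label{tab:small}
\end{table}

\begin{lemma}\label{list}
Let $u\in Y$ be distinguished of order $q\ge4$. Let $V$ be a self-dual $Y$-module on which the centre of $Y$ acts trivially. Suppose that the direct sum of its nontrivial composition factors has dimension at most $q(q+2)/2$, and has at most two blocks $J_q$. Then these factors are in Table \ref{tab:small}. There are at most two of them if $Y$ is $A_{2m}$, $B_2$, $F_4$, $E_6$ or $E_8$.
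\end{lemma}

\begin{proof}
The order of a regular unipotent element is the least power of $2$ which is not below the Coxeter number, and this bounds $q$. A factor which is not self-dual occurs together with its dual. Now use Steinberg's tensor product theorem and L\"ubeck's lists of small modules \cite[Theorems 4.4 and 5.1]{Lub}. Besides Table \ref{tab:small} and modules with nontrivial central character, they leave only $W\otimes W^{[j]}$ in types $B$ and $D$, and the analogous module for $G_2$ with $q=8$. This has a summand $J_d\otimes J_d$ with $d\geq q/2+2$, and so has at least four blocks $J_q$.

The last claim follows from the dimension bound, except for regular elements of $B_2$ and $F_4$. There each listed module has a block $J_q$; for $F_4$ the blocks are $(16,10)$ by \cite{Law}.
\end{proof}

We need $H^1(Y,L(\lambda))\cong\Hom_Y(\operatorname{rad}V(\lambda),K)$ for the modules in Table \ref{tab:small}, other than $L(\omega_1+\omega_{n-1})$ with $n$ even and $L(\omega_3)$ for $B_5$. Their highest weights are minuscule or are roots, so the structure of $V(\lambda)$ is known; see \cite{Hiss} and \cite[Table 1]{Kor}. We find that $H^1$ vanishes, except for lines 1--3 of Table \ref{tab:H1}, and for $\Lambda$ in type $D_r$ or in type $B_r$ with $r$ even. The dimensions are as in Table \ref{tab:H1}. For $B_5$, the Weyl module $V(\omega_2)=\Lambda|W|K$ is uniserial.

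\section{Extensions by trivial modules}\label{sec:ext}

The following construction is an explicit form of the usual description of subgroups of a parabolic subgroup by cocycles. Let $H$ be a symplectic $X$-module with $H^X=0$. Choose cocycles $\gamma_z$ representing the classes $z\in H^1(X,H)$, linearly in $z$. There is a unique regular function $\eta_{z,z'}$ on $X$ with
\begin{equation}\label{eta}
\eta_{z,z'}(xy)=\eta_{z,z'}(x)+\eta_{z,z'}(y)+b(x\gamma_z(y),\gamma_{z'}(x)),
\end{equation}
since $H^2(X,K)=H^1(X,K)=0$. By uniqueness, $\eta_{z,z'}+\eta_{z',z}=b(\gamma_z,\gamma_{z'})$.

For a subspace $Z\le H^1(X,H)$, let $V(H,Z)=H\perp(Z^*\oplus Z)$, where $Z^*$ and $Z$ are totally isotropic and in duality. Let $x\in X$ fix $Z^*$ and act by
\[h\mapsto xh+b(xh,\gamma_\bullet(x)),\qquad z\mapsto z+\gamma_z(x)+\eta_{z,\bullet}(x),\]
where the last terms are read as elements of $Z^*$. The identities above say that this is a symplectic representation.

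\begin{lemma}\label{VHZ}
Let $V$ be a symplectic $X$-module with $V^X$ totally isotropic. Then $V\cong V(H,Z)$, where $H=[V,X]/V^X$ and $Z$ is the image of the connecting map $V/[V,X]\to H^1(X,H)$. An invariant quadratic form on $[V,X]$ with polarization $b$ extends to one on $V$.
\end{lemma}

\begin{proof}
We have $[V,X]=(V^X)^\perp$. Since $H^1(X,K)=0$, the module $V/V^X$ has no nonzero fixed points. So $H^X=0$ and the connecting map is injective. Choose a totally isotropic complement to $[V,X]$ which yields the cocycles $\gamma_z$. Invariance of $b$ and \eqref{eta} then force the formulas above. Finally, the extensions of a quadratic form make up an affine space under a trivial module, so one of them is invariant.
\end{proof}

Call $H$ \emph{$u$-split} if the restriction map $H^1(X,H)\to H^1(\langle u\rangle,H)$ is zero. We may then take $\gamma_z(u)=0$, and we define $\beta_u(z,z')=\eta_{z,z'}(u)$. Changing a cocycle by the coboundary of a $u$-fixed vector does not change this value. Equation \eqref{eta} makes sense for any invariant bilinear form. It shows that $\beta_u$ is linear in $b$ and compatible with module homomorphisms.

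In this situation $u$ preserves the decomposition $H\perp(Z^*\oplus Z)$, and $\varphi_2(z)=\beta_u(z,z)$. Lemma \ref{dist} gives the following criterion.

\begin{lemma}\label{criterion}
Let $H$ be $u$-split. Then $u$ is distinguished on $V(H,Z)$ if and only if it is distinguished on $H$ and conditions \textup{(ii)} and \textup{(iii)} of Theorem \ref{main} hold.
\end{lemma}

We next define the modules of types (c) and (d). Let $Y=B_5$ be the stabilizer of a vector $v$ with $Q(v)=1$ in a $12$-dimensional orthogonal space $\widehat W$. Thus $W=v^\perp/\langle v\rangle$. Let $\omega\in\wedge^2\widehat W$ be the invariant vector given by the symplectic form, and let $\cB=\omega^\perp/\langle\omega\rangle$, with its natural form $b$. This is the module $\Lambda$ for both $D_6$ and $B_6$. Its $Y$-composition factors are $W,\Lambda,W$.

A highest weight vector $e_1\wedge e_2$ generates $e_1\wedge v$. So it generates a submodule $\cM=\Lambda|W$, and $\cB=W|\Lambda|W$ by self-duality. Contraction with $v$ gives a surjection $\pi\colon\cB\to W$. Put
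\[b_c=b+c\,b_W(\pi\,\cdot,\pi\,\cdot)\quad\text{on }\cB,\qquad b'_c=b_{\rm hyp}+b_\Lambda+c\,b_W\quad\text{on }\cM\oplus\cM^*.\]
Here $b_{\rm hyp}$ is the hyperbolic form, and $b_\Lambda$ and $b_W$ are pulled back along $\cM\to\Lambda$ and $\cM^*\to W$.

\begin{lemma}\label{B5}
Let $u\in Y=B_5$ be regular. Then $u$ is distinguished on $\cB$, or on $\cM\oplus\cM^*$, with respect to an invariant symplectic form if and only if this form is equivalent to $b_c$ with $c\ne1$, or to $b'_c$ with $c\ne0$, respectively.
\end{lemma}

\begin{proof}
The space $\Hom_Y(\cB,\cB^*)$ has dimension two, so every invariant symplectic form on $\cB$ is a multiple of some $b_c$. Under $u$ we have $\widehat W=W\perp P$, where $u$ acts on the plane $P$ by $e\mapsto e+b(e,v)v$. Hence $\cB=\Lambda\perp(W\otimes P)$, with $\Lambda=(16,14,8,6)$ by \eqref{wedge}, and $\pi(w\otimes e)=b(e,v)w$. Lemma \ref{tensor}(ii) gives
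\[\varphi_{10}(w\otimes e)=(c+1)\,b(e,v)^2\varphi_{10}(w).\]
The claim for $\cB$ follows from Lemma \ref{dist}.

After scaling, an invariant symplectic form on $\cM\oplus\cM^*$ is $b_{\rm hyp}+a\,b_\Lambda+c\,b_W$. Under $u$ we have $\cM=\ker\pi=\Lambda\oplus W$. The hyperbolic form contributes nothing to any $\varphi_d$. So $u$ is distinguished exactly when $ac\neq0$. Scaling $\cM$ and $\cM^*$ inversely, we can then take $a=1$.
\end{proof}

\begin{lemma}\label{beta}
The modules in Table \ref{tab:H1} are $u$-split, and $\beta_u$ is as stated there. If $u\in B_5$ is regular, then every module with composition factors among $W$ and $\Lambda$ is $u$-split. For types \textup{(c)} and \textup{(d)} we have $\dim H^1=2$, and $\beta_u$ is non-degenerate and not alternating.
\end{lemma}

\begin{proof}
Lines 1--3 are \cite[Lemma 3.8, Propositions 7.2 and 7.3]{Kor}, together with their proofs.

Let $Y=B_5$, and let $H$ have composition factors among $W$ and $\Lambda$. By Lemma \ref{model}, $u$ normalizes a Levi subgroup $C$ of type $\GL_5$. The fixed space of the centre of $C$ on $H$ has only adjoint composition factors. Hence $H^C=0$ and $H^1(C,H)=0$, and therefore $H^1(\langle C,u\rangle,H)=0$. So $H$ is $u$-split. In lines 4 and 5 we have $u\in B_5$, so these modules are $u$-split as well. In line 4 the nonzero class is realized by $\wedge^2\widehat W$. Its blocks are $(16,14,10,10,8,6,1,1)$, so $\beta_u=0$.

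We have $H^1(Y,\Lambda)=0$. Also $H^2(Y,W)\cong H^1(Y,K)=0$, from $V(\omega_1)^*=K|W$. Since $V(\omega_2)^*=K|W|\Lambda$, the map $H^1(Y,\cM^*)\to H^1(Y,W)$ is an isomorphism. The map $H^1(Y,\cB)\to H^1(Y,\cM^*)$ is onto. So in both (c) and (d) there is a class $z_2$ mapping onto a generator $z_W$ of $H^1(Y,W)$. Let $z_1$ be the image of $z_W$ under the embedding of $W$ in $\cM$. This embedding is adjoint to the projection onto $W$, so
\[\beta_u(z_1,z_1)=0,\qquad\beta_u(z_1,z_2)\neq0\]
by line 1. The composition factors give $\dim H^1\le2$. Thus $z_1,z_2$ is a basis, and $\beta_u$ is non-degenerate. In type (d) we may take $z_2\in H^1(Y,\cM^*)$, and then $\beta_u(z_2,z_2)=c\,\beta_u(z_W,z_W)\ne0$.

In type (c), let $V=V(\cB,H^1(Y,\cB))$. The second Pfaffian coefficient is an invariant quadratic form on $\omega^\perp$. It has polarization $b$, and takes the value $\binom62=1$ at $\omega$. Add to it $c$ times the pullback of $Q$ along contraction with $v$. This gives a form $Q_c$ with polarization $b_c$ and $Q_c(\omega)=1+c\neq0$.

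The extension $\omega^\perp$ of $\cB$ is nonsplit, since contraction maps it onto $v^\perp=W|K$ and sends $\omega$ to $v$. So it is a quotient of $[V,Y]$. By Lemma \ref{VHZ}, $Q_c$ gives an invariant quadratic form on $V$ which is nonzero on $V^Y$. Invariance gives $\beta_u(z,z)=Q_c((u-1)z)$. As $(u-1)z$ runs through $V^Y$, the form $\beta_u$ is not alternating.

Line 5 follows from the case $c=0$, once we know that $H^1(D_6,\cB)\to H^1(B_5,\cB)$ is injective. A nonzero class in the kernel would give a nonzero $B_5$-invariant linear form on the Weyl module $\Lie(\operatorname{Spin}_{12})$. Such a form vanishes on the root spaces. It also vanishes on the elements $h_{\eps_i\pm\eps_j}$ with $i<j\le5$, and on
\[h_{\eps_i\pm\eps_6}=[e_{\eps_i+\eps_6}+e_{\eps_i-\eps_6},\,e_{-\eps_i\mp\eps_6}],\]
since these lie in $[\Lie B_5,\Lie D_6]$. So the form is zero.
\end{proof}

\begin{lemma}\label{typeb}
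Let $E\otimes V(H',Kz)$ carry a form $b_E\otimes(b+c\,f\otimes f)$ as in Definition \ref{types}(b), where now $H'$ is any orthogonal sum of modules from Table \ref{tab:H1} for other factors, and $c$ is arbitrary. Then $u$ is distinguished on it if and only if it is of type \textup{(b)}.
\end{lemma}

\begin{proof}
Under $u$, the module is $(E\otimes H')\perp(E\otimes P)$ with $\dim P=2$. The second summand has blocks $(2,2)$. By Lemma \ref{tensor}(ii), $\varphi_2\neq0$ on it exactly when $c\neq\beta_u(z,z)$. If $u$ is distinguished on $E\otimes H'$, then it is distinguished on $H'$. The space $U_d\otimes E$ has blocks $(d,d)$, and has $\varphi_d\neq0$ exactly when $d/2$ is odd. Now apply Lemma \ref{dist}, noting that the modules in lines 3--5 have a block $J_8$.
\end{proof}

\section{Jordan blocks and composition factors}\label{sec:split}

Call the pair $(Y,u_Y)$ \emph{basic} if one of the following holds:
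\begin{itemize}
\item $Y$ is $A_1$, $A_{2m}$, $F_4$, $E_6$, $E_7$ or $E_8$;
\item $Y$ is $G_2$ or $B_r$ with $r\ne3$, and $u_Y$ is regular;
\item $Y$ is $D_r$, and $u_Y$ has no block $J_2$ on $W$.
\end{itemize}
If the pair is not basic, then $u_Y$ lies in a smaller semisimple subgroup. For $A_{2m-1}$, take $\Sp_{2m}$. For a non-regular element of $B_r$, take the product of the groups $\Sp(U_d)$. For a regular element of $B_3$, take $G_2$, and for a non-regular element of $G_2$, take $A_2$. In $D_r$, a summand $U_2$ contains a nonsingular fixed vector, so take $B_{r-1}$. Repeating this, we obtain a homomorphism $Y_0\to Y$ from a product of basic pairs whose image contains $u_Y$. Let $X_0$ be the product of the groups $Y_0$.

\begin{prop}\label{core}
Suppose that all factors of $X$ are basic, and let $V$ be a symplectic $X$-module. Let $\tau\in\Sp(V)$ commute with $X$, with $\tau^2=1$, and suppose that $g=u\tau$ is distinguished on $V$. Then:
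\begin{enumerate}
\item $g$ has the same large blocks on $V$ as $u$ has on the direct sum of the composition factors.
\end{enumerate}
Moreover, for each factor $Y$ such that $u_Y$ has order at least $4$:
\begin{enumerate}\setcounter{enumi}{1}
\item Each nontrivial $Y$-composition factor occurs at most twice, and has only even Jordan blocks.
\item A twist of $\Lambda$ occurs only for $Y=B_r$ with $r$ odd. No twist of $L(\omega_3)$ occurs for $B_5$. A module of dimension $132$ occurs for $E_7$ only if $u_Y$ is regular.
\item If $Y=B_r$ with $r$ odd, then every nonzero vector of weight $2^i\omega_2$ is a maximal vector for $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the number of factors, and discard those which act trivially. If $u^2=1$, there is nothing to prove. Otherwise write $X=Y\times X'$, where $u_Y$ has the largest order $q\geq4$. Then $g^q=1$, and the centre of $Y$ acts trivially by Lemma \ref{torus}. There is a $g$-stable filtration of $V$ whose quotients are the $Y$-composition factors, with $g$ acting as $u_Y$. So Lemma \ref{list} applies, by \eqref{super}.

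We will prove (ii)--(iv) for $Y$, and find a decomposition $V=V_1\perp V_2$, stable under $X'$, $\tau$ and $u_Y$, with the following properties:
\begin{itemize}
\item $g$ has the same blocks on $V_1$ as $u_Y$ has on the sum of the nontrivial $Y$-composition factors;
\item $u_Y^2$ acts trivially on $V_2$, and the $X'$-composition factors of $V_2$ are the composition factors of $V$ on which $Y$ acts trivially.
\end{itemize}
This suffices. By (ii), a composition factor $L\otimes F$ with $L$ a nontrivial $Y$-module has $\dim F\le2$, so it has the blocks of $(\dim F)\cdot L$. Only factors of $X'$ of type $A_1$ can act nontrivially on $V_1$. We then apply induction to $X'$, $V_2$ and $u_Y\tau$.

Call a nontrivial $Y$-composition factor $L$ \emph{isolated} if it has no nonsplit extension with any $Y$-composition factor of $V$. Its isotypic component $L\otimes F$ is then a direct summand. If $L$ were not self-dual, a torus would centralize $g$. So $L\otimes F$ is an orthogonal summand. By Lemma \ref{tensor}(i) we may put it into $V_1$ and pass to the complement.

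\medskip\noindent\emph{Case 1: $Y$ is not $B_r$ or $D_r$ with $r\ge4$.}
For $E_7$, remove the isolated factors of dimension $56$. We claim that at most two nontrivial $Y$-composition factors remain, and that they are $u_Y$-split. By Lemmas \ref{list} and \ref{beta}, only $G_2$ and $E_7$ need attention.

For $G_2$, the element $u_Y$ lies in $\SL_3.2$ \cite[Theorem A]{SS} and inverts the centre of $\SL_3$. Let $\chi$ be a nontrivial character of this centre. As $g^8=1$, Lemma \ref{torus} shows that the blocks of $g^2$ on $V_\chi$ are among $(3,3,1,1)$. Each nontrivial factor contributes $3$ to $\dim V_\chi$, so there are at most two.

For $E_7$, suppose that a factor $L$ of dimension $132$ occurs. If $u_Y$ is regular, then $L$ has a block $J_{32}$ \cite[Proposition 7.3]{Kor}, and the claim follows. Otherwise $q\le16$. Then $q=16$, $132\le\dim V\le144$, and $L$ is the only nontrivial factor. The blocks of $g$ are obtained from $(16,16,14,14,\dots,2,2)$ by deleting blocks of total size $144-\dim V$. So the rank $\rho_8(V)$ of $(g-1)^8$ is between $36$ and $40$, and it equals $40$ if $\dim V>140$.

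The module $N=[V,Y]$ is a twist of $L(\omega_1)$ or of $\Lie(Y)$, and $(g-1)^8$ acts on it as $u_Y^8-1$. For an involution $x\in Y$, the rank of $x-1$ on $\Lie(Y)$ is $34$ or at least $52$ \cite[Table 8]{Law}. Hence $\rho_8(N)\le34$. Also $N+V^Y$ has codimension at most $1$, and $\dim V^Y\le\dim V-132$. Therefore
\[\rho_8(V)\le35+\max(0,\dim V-140),\]
a contradiction. This proves the claim, and (iii) for $E_7$.

Now let $N=[V,Y]$ and $R=N\cap V^Y$. By Lemma \ref{dual}(ii), $N/R=\bigoplus L\otimes F_L$ is semisimple for $Y$. Let $\widetilde L$ be the universal extension of $L$ by a trivial submodule. Then $\Hom_Y(\widetilde L,K)=\Ext^1_Y(\widetilde L,K)=0$, so $\Hom_Y(\widetilde L,N)=F_L$. Since $L$ is $u_Y$-split, it lifts to a $u_Y$-stable subspace $L'$ of $\widetilde L$.

Let $V_1$ be the image of $\bigoplus L'\otimes F_L$ in $N$. It is stable under $X'$, $\tau$ and $u_Y$, and maps isometrically onto $N/R$. So Lemma \ref{tensor}(i) applies to its summands. For $V_2=V_1^\perp$ we have $(u_Y-1)V_2\subseteq N\cap V_2=R$. Hence $u_Y^2=1$ on $V_2$, as required.

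\medskip\noindent\emph{Case 2: $Y=B_r$ or $D_r$, with $r\geq4$.}
Let $S<Y$ be the product of the tori of Lemma \ref{model} for the blocks of $u_Y$ on $W$. It is normalized by $g$.

\emph{Step 1: $L(\omega_3)$ does not occur for $B_5$.} Here $S$ has rank one, and $W=M\oplus M^*$ with $u_Y^2$ acting on $M$ as $J_5$. The factors of $\wedge^3W$ are $W,L(\omega_3),W$. Its weight space $\wedge^2M\otimes M^*=(7,3)\otimes J_5$ has four blocks $J_8$. Removing a cyclic submodule or quotient destroys at most one of them. So $g^2$, which has order $8$, would have a block $J_8$ on a weight space $V_\chi$ with $\chi\neq0$. This contradicts Lemma \ref{torus}.

If $r\geq5$, the spin modules are now isolated by Lemma \ref{ext}, and we remove them.

\emph{Step 2: if $\Lambda^{[i]}$ occurs, then $Y=B_r$ with $r$ odd.} Suppose not. Let $\chi$ and $\chi'\neq\pm\chi$ be weights of $S$ on $W$. Then $\psi=2^i(\chi+\chi')$ is a weight of $V$, so $-\psi$ lies in its orbit. This forces all block sizes of $u_Y$ on $W$ to have the same $2$-part $2^a$.

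Suppose that some block size is not $2^a$. Then $r\geq6$, and we can choose $\chi,\chi'$ whose weight spaces $M,M'$ have dimensions $m,m'\geq3$. Indeed, if $a\ge2$ we take both in that block. If $a=1$, then $Y=D_r$ and we use two blocks. Only $\Lambda^{[i]}$ contributes to $V_\psi$, so $V_\psi=(M\otimes M')^{[i]}\otimes F$ as a module for $C_Y(S)$. Now $J_m\otimes J_{m'}$ has an even block. Hence so does $g^{2^a}$ on $V_\psi$, contrary to Lemma \ref{torus}.

So all blocks have size $q=2^a\le2r$, and $S$ is a maximal torus. The $2r(r-1)$ nonzero weights of $\Lambda^{[i]}$ fall into at least $r-1\geq3$ orbits of length $q$. Each orbit gives a block $J_q$, a contradiction.

This proves (iii), and the spin modules can now be removed for $r=4$ too.

\emph{Step 3: $Y=D_r$, or $r$ is even.} Only $K$ and twists of $W$ remain. By Lemma \ref{model}, $u_Y$ normalizes a subgroup $D\le Y$ of type $D_r$, and $u_Y^2\in D$. By Lemma \ref{ext}(i), $V$ is semisimple for $D$. Take $V_1=[V,D]$ and $V_2=V^D$, and apply Lemma \ref{tensor}(i).

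\emph{Step 4: $Y=B_r$ with $r$ odd.} Now $C=C_Y(S)$ has type $\GL_r$, and $u_Y^2$ acts as $J_r$ on its natural module $M$. Identify the weights of $S$ with integers. For $k>0$, the $C$-composition factors of $V_k$ are $M^{[i+1]}$ and $(\wedge^2M)^{[i]}$, where $k=2^{i+1}$; for $k=1$ only $M$ occurs. They come from $W^{[i+1]}$ and $\Lambda^{[i]}$ respectively.

A nonsplit extension between these is a twist of $S^2M$ or $(S^2M^*)^*$. By Lemma \ref{blocks}(ii), $u_Y^2$ has a block $J_{q/2}$ on it. Then $g^2$, of order $q/2$, would have such a block on $V_k$, contrary to Lemma \ref{torus}. So $V_k$ is semisimple for $C$. This proves (iv): for a simple root $\alpha$, the weight $2^i\omega_2+2^j\alpha$ can occur in $V$ only if $\alpha=\eps_1-\eps_2$, which is a root of $C$.

Write $V_k=\bigoplus L_k\otimes F_L$, where $L$ runs over the $Y$-composition factors. Each $L_k$ has a block of size at least $3$ for $u_Y^2$. By Lemmas \ref{torus} and \ref{blocks}(i), $g^2$ acts trivially on $F_L$, and $\dim F_L\le2$. Inducing from $g^2$ to $g$, we see that $V_k\oplus V_{-k}$ has the blocks of $\bigoplus(\dim F_L)\cdot(L_k\oplus L_{-k})$, and these are even.

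The $C$-composition factors of $V_0$ are trivial or twists of the adjoint module $\Lambda_0$. By Lemma \ref{ext}(ii), $V_0$ is semisimple for $C$. Lemma \ref{tensor}(i) applies to its nontrivial isotypic components, since $u_Y$ has order $q$ on $\Lambda_0$. So $V_1=[V,C]$ and $V_2=V^C$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Apply Proposition \ref{core} to $X_0$, with $\tau=1$. For $k\geq2$, $\rho_k(V)$ is the sum of the $\rho_k$ over an $X_0$-composition series. By \eqref{super}, $\rho_k$ is then additive along every filtration of $V$ by $X_0$-submodules, and in particular by $X$-submodules.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Until the last paragraph of this section, assume that $u$ is distinguished on $V$. Call a module for $u$ \emph{admissible} if its large blocks are even and occur at most twice, and its other blocks have total size at most $4$. By Theorem \ref{split}, the sum of the composition factors of $V$ is admissible. For a $Y$-module $M$, let $M^0$ be the sum of its $Y_0$-composition factors.

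\begin{lemma}\label{factor}
Suppose that $u_Y$ has order at least $4$. Each composition factor of $V$ on which $Y$ acts nontrivially is $M$ or $M\otimes E$, where $M$ is in Table \ref{tab:small} and $E$ is a two-dimensional module for a factor $A_1$. The modules $M$ and $M^0$ have the same large blocks. The sum of all nontrivial $Y$-composition factors of $V$ is admissible.
\end{lemma}

\begin{proof}
Write the factor as $M\otimes F$. In some simple factor of $Y_0$ the element $u$ has order at least $4$. By Proposition \ref{core}(ii), $\dim F\le2$ and the large blocks of $M^0$ are even. For $k\geq2$, Theorem \ref{split} for $X_0$ and \eqref{super} give
\[\dim F\cdot\rho_k(M^0)\le\dim F\cdot\rho_k(M)\le\rho_k(M\otimes F)=\rho_k(M^0\otimes F)=\dim F\cdot\rho_k(M^0).\]
So equality holds throughout. This gives the last two claims, and then Lemma \ref{list} applies.
\end{proof}

Let $\Gamma$ be the graph on the isomorphism classes of composition factors of $V$ in which $L$ and $L'$ are joined if $V$ has a subquotient $L|L'$ or $L'|L$.

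\begin{prop}\label{graph}
Every $Y$-composition factor $M$ of $V$ with $H^1(Y,M)\neq0$ is in Table \ref{tab:H1}. If $u_Y$ has order at least $4$, there are at most two such factors, counted with multiplicity. Each edge of $\Gamma$ joins one of the following pairs:
\begin{enumerate}
\item $K$ and $M$, with $M$ in Table \ref{tab:H1};
\item $E$ and $E\otimes M$, with $M$ in Table \ref{tab:H1} and $u$ of order at least $4$ on $M$;
\item $W^{[i]}$ and $\Lambda^{[i]}$, for a factor $B_5$ in which $u$ is regular.
\end{enumerate}
\end{prop}

\begin{proof}
An edge comes from a subquotient $(M|M')\otimes F$, where $M$ and $M'$ are modules for one factor $Y$.

Suppose first that $u_Y^2=1$. If $u$ has order at least $4$ on $F$, then Proposition \ref{core}(ii) gives $\dim M+\dim M'\le2$, which is absurd. So the subquotient has no large blocks, and has dimension at most $4$. Using Lemma \ref{dual}(i), we get $F=K$ and $\{M,M'\}=\{K,E\}$. In the same way, any nontrivial $Y$-composition factor has dimension at most $4$, so $Y$ is $A_1$ or $B_2$. For $A_1$, the only irreducible modules with $H^1\neq0$ are twists of the natural one \cite[Theorem 5.1]{Kor}.

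Now let $u_Y$ have order $q\geq4$, so that $F$ is $K$ or $E$. We go through Table \ref{tab:small}, using Lemma \ref{factor} and the values of $H^1$ given after Lemma \ref{list}. If $Y$ has at most two nontrivial composition factors, then they are not joined. This follows from Lemma \ref{dual}(i), since the only non-self-dual modules which will remain are twists of minuscule ones. In particular, the types $A_{2m}$, $B_2$, $F_4$, $E_6$ and $E_8$ are settled by Lemma \ref{list}.

\emph{Type $A_{n-1}$, $n$ even.} The module $J_n\otimes J_n$ has at least four blocks $J_q$. So $L(\omega_1+\omega_{n-1})$, which is a subquotient of codimension two, has three blocks $J_q$ or a block $J_{q-1}$. It is therefore not admissible. For $n=6$ we have $Y_0=G_2$, and $(\wedge^3W)^0$ has three blocks $J_6$. By \eqref{wedge}, $\wedge^2W$ and its dual can occur only for $n=4,6,10$. The last two values are excluded because the centre acts nontrivially. Every remaining module has a block $J_n$, so there are at most two nontrivial factors. They have $H^1=0$.

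\emph{Types $G_2$ and $E_7$.} In $G_2$ the element $u_Y$ is regular, since otherwise it commutes with the centre of $\SL_3$. Both modules in the table then have a block $J_6$. In $E_7$, the factors of dimension $56$ are isolated. Those of dimension $132$ require $u_Y$ to be regular, and have a block $J_{32}$. In both types the claims follow.

\emph{Types $B_r$ ($r\geq3$) and $D_r$.} The module $L(\omega_3)$ for $B_5$ is excluded by Proposition \ref{core}(iii). At most two twists of $W$ occur, since they share a large block. Suppose that a twist of $\Lambda$ occurs, and let $d$ be the largest block size on $W$. By Proposition \ref{core}(iii), $Y$ is not basic of type $D$. So $Y_0$ has a simple factor $Y_1$ acting irreducibly on a composition factor $U_d$ of $W$.

The module $U_d$ occurs $2r-d$ times in $\Lambda$ as a $Y_1$-composition factor. By Proposition \ref{core}(ii), $u_Y$ has blocks $(d)$ or $(d,2)$ on $W$. If $d\geq8$, then $d/2$ is odd by Proposition \ref{core}(iii) for $Y_1$, so $d=10$ by \eqref{wedge}. The case $(4,2)$ is excluded as $\dim\Lambda=14>12$. In the case $(6,2)$, the module $\Lambda^0$ has three blocks $J_6$. This leaves $(6)$, $(10)$ and $(10,2)$.

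In the case $(10,2)$ we are in line 4 or 5 of Table \ref{tab:H1}. Here $\Lambda$ has two blocks $J_{10}$, so no further twist of $W$ or $\Lambda$ occurs. In the other two cases $H^1(Y,\Lambda)=0$. This proves the claims about $H^1$.

It remains to find the edges between nontrivial factors. For $B_3$ there are at most two such factors: either $q=4$ and their total dimension is at most $12$, or $u_Y$ is regular and each has a block $J_6$. For $r\geq4$, Lemma \ref{ext}(i) and the preceding paragraphs leave only $B_5$ with $u_Y$ regular.

There, at most two twists of $\Lambda$ occur, so no two are joined. If $\Lambda^{[i]}$ is joined to $W^{[j]}$, then $j\geq i$ by Lemma \ref{ext}(i). By self-duality there is a subquotient $\Lambda^{[i]}|W^{[j]}$ for $Y$. It is generated by a maximal vector, by Proposition \ref{core}(iv), so $j\le i$. Finally $F=K$, since otherwise Lemma \ref{dual}(i) gives a $Y$-composition factor of multiplicity four.
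\end{proof}

By induction on length, $V$ is a direct sum of submodules indexed by the components of $\Gamma$. No torus centralizes $X$, so these summands are self-dual and mutually orthogonal. For the same reason $V^X$ is totally isotropic. By Lemma \ref{VHZ}, we have $V=V(H,Z)$ with $H=[V,X]/V^X$.

\begin{lemma}\label{Wtwice}
If an edge of type \textup{(iii)} occurs, then $W^{[i]}$ occurs twice in $V$, and no other twist of $W$ occurs for this factor $B_5$.
\end{lemma}

\begin{proof}
Suppose that $W^{[i]}$ occurs only once, and let $A$ be the smallest submodule having it as a composition factor. The subquotient $W^{[i]}|\Lambda^{[i]}$ shows that $\Lambda^{[i]}$ occurs in $A$. The subquotient $\Lambda^{[i]}|W^{[i]}$ gives a vector of weight $2^i\omega_2$ which generates a submodule $A'\supset A$, with $\Lambda^{[i]}$ occurring in $A'/A$. But $A'$ is a highest weight module by Proposition \ref{core}(iv), a contradiction. The two copies of $W^{[i]}$ account for both permitted blocks $J_{10}$.
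\end{proof}

\begin{lemma}\label{heart}
The module $H$ has no trivial composition factor.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is connected and contains $K$. An edge of type (ii) forces $E$ to occur twice, by Lemma \ref{dual}(i), and admissibility then excludes $K$. So there is no such edge, and each nontrivial composition factor involves only one simple factor $Y$.

The other simple factors act trivially on the nonzero weight spaces for $Y$, and hence on $[V,Y]$. Thus $[V,Y]\cap V^Y\subseteq V^X$. Since $[V,X]=\sum_Y[V,Y]$, it suffices to show that no $Y$-heart has a trivial composition factor. If $Y$ has no edge of type (iii), this follows from Proposition \ref{graph} and Lemma \ref{dual}(ii).

Otherwise, after untwisting, the nontrivial $Y$-composition factors are $W$, $W$ and copies of $\Lambda$. The submodule $N$ generated by the weight space of $\omega_2$ is a quotient of a sum of copies of $V(\omega_2)=\Lambda|W|K$. So its trivial factors lie in $V^Y$. It has a factor $W$, because of the edge. Hence $[V,Y]/N$ is a quotient of $V(\omega_1)=W|K$, and the heart has at most one trivial factor. The heart is symplectic, and $W$ and $\Lambda$ have even dimension, so it has none.
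\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The graph of $H$ is a subgraph of $\Gamma$ which omits $K$. Decompose $H$ orthogonally according to its components.

If $Z\neq0$, then there is no edge of type (ii). So $H$ is $u$-split, by Proposition \ref{graph} and Lemma \ref{beta}. Lemma \ref{criterion} shows that $u$ is distinguished on $H$, and that (ii) and (iii) of the theorem hold. If $Z=0$ these statements are clear. To prove (i), we consider the three kinds of component.

\emph{A single vertex.} The summand is $L\otimes F$, with a symmetric form on $F$. This form is not alternating, since no torus centralizes $X$. So $F$ has an orthonormal basis, and $L\otimes F$ is an orthogonal sum of modules of type (a).

\emph{An edge of type (iii).} After untwisting, the summand is a $B_5$-module with composition factors $W$, $W$ and one or two copies of $\Lambda$. We have $\dim\Ext^1(\Lambda,W)=\dim\Ext^1(W,\Lambda)=1$. Hence modules with these factors are modules for Nakayama algebras. They are direct sums of uniserial modules, each determined by its head and length.

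There is no highest weight module $\Lambda|W|\Lambda$, so the indecomposable ones are $W$, $\Lambda$, $\cM$, $\cM^*$ and $\cB$. By self-duality, our summand is $\cB$, $\cB\oplus\Lambda$ or $\cM\oplus\cM^*$. In the second case $\Lambda$ is non-degenerate, since $\Hom(\cB,\Lambda)=0$. By Lemma \ref{B5} we obtain types (a), (c) and (d).

\emph{Edges of type (ii).} The vertices are $E$, which occurs twice, and modules $E\otimes M_j$, which occur once. The summand is isotypic for the factor $A_1$. So it is $E\otimes U$, where $U$ is a module for the other factors, with a non-degenerate symmetric form $b_U$ and with two trivial composition factors.

Put $R=[U,X]\cap U^X$. As in Lemma \ref{heart}, $[U,X]/R$ has no trivial composition factor, so $\dim U^X+\dim R=2$. If $R=0$, then $U=[U,X]\oplus U^X$ and there are no edges. Hence $U^X=R$ is a line. Let $f$ span the invariant linear forms on $U$.

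The function $x\mapsto b_U(x,x)^{1/2}$ is linear and invariant, so $b_U(x,x)=c\,f(x)^2$ for some $c$. The form $b=b_U+c\,f\otimes f$ is alternating. It is non-degenerate, since $f$ vanishes on $R$. Thus $(U,b)=V(H',Kz)$, where $H'$ is the orthogonal sum of the $M_j$. By Lemma \ref{typeb}, the summand is of type (b).

This proves necessity. The description of $H^1(X,H)$ and $\beta_u$ follows from Lemma \ref{beta} and from Proposition \ref{graph}, applied to each summand of type (a).

Conversely, assume (i)--(iii). By Lemmas \ref{B5} and \ref{typeb}, $u$ is distinguished on each summand of $H$. By (ii) it is distinguished on $H$. If $Z\neq0$, there is no summand of type (b), so $H$ is $u$-split and Lemma \ref{criterion} applies.
\end{proof}

\section{Parabolic subgroups and further examples}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{parabolic}]
A symplectic module has no nonzero totally isotropic submodule if and only if it is an orthogonal sum of pairwise non-isomorphic irreducible modules. This gives the claim for $\Sp(V)$.

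For $\SO(V)$ we must look for totally singular submodules. An irreducible one is either a singular line in $V^X$, or embeds in $H$ as a totally isotropic submodule. Conversely, let $A\neq0$ be a totally isotropic submodule of $H$. Then $\dim A\geq2$. The quadratic form is the square of a linear form on the preimage of $A$ in $[V,X]$. Its kernel there is a nonzero totally singular submodule.
\end{proof}

\begin{remark}
It is easy to decide which modules $V(H,Z)$ are orthogonal. Choose a quadratic form $Q_0$ on $H$ with polarization $b$. The cocycle $x\mapsto Q_0+Q_0\circ x^{-1}$ takes values in the squares of linear forms, so it defines a class $o\in H^1(X,H^{[1]})$. A quadratic form on $Z^*\oplus H$ with polarization $b$ has the shape $\zeta+h\mapsto\zeta(z)^2+Q_1(h)$, with $z\in Z$. It is invariant exactly when $Q_1+Q_1\circ x^{-1}=b(\,\cdot\,,\gamma_z(x))^2$ for all $x$. By Lemma \ref{VHZ}, $V(H,Z)$ is therefore orthogonal if and only if $o$ is the Frobenius twist of a class in $Z$.
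\end{remark}

\begin{proof}[Proof of Corollary \ref{moduli}]
Let $X=B_2\times B_3\times\dots\times B_{k+1}$, with $u$ regular, and let $H$ be the orthogonal sum of the natural modules $W$. By Table \ref{tab:H1}, $H^1(X,H)=K^k$, and $\beta_u$ is the standard symmetric form. The planes $Z$ satisfying Theorem \ref{main}(iii) form a dense open subset of a Grassmannian of dimension $2(k-2)$. For each of them, $u$ acts on $V(H,Z)$ as a distinguished element with blocks $(2k+2,\dots,6,4,2,2)$. These elements are all conjugate, by Lemma \ref{dist}.

Suppose that an isometry $V(H,Z)\to V(H,Z')$ carries one image of $X$ to the other. It induces an isometry of $H$ which preserves each summand, and so is induced by an element of $X$. We may thus assume that it is trivial on $H$. As $X$ acts faithfully on $H$, the isometry is then $X$-equivariant. Hence $Z=Z'$.

For the second claim, take the modules $(\cB,b_c)$ with $c\neq1$. In each, $u$ is distinguished with blocks $(16,14,10,10,8,6)$, and the socle is totally isotropic. All automorphisms of the image of $B_5$ are inner, so conjugate subgroups give an equivariant isometry. Every automorphism of $\cB$ is a scalar multiple of $1+\nu$, where $\nu$ is self-adjoint and $\nu^2=0$. Such a map multiplies each $b_c$ by a scalar. So distinct values of $c$ give non-conjugate subgroups.
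\end{proof}

\begin{thebibliography}{BBMR25}

\bibitem[BBMR25]{BBMR} M.~Bate, S.~B\"ohm, B.~Martin and G.~R\"ohrle, On good $A_1$ subgroups, Springer maps, and overgroups of distinguished unipotent elements in reductive groups, \emph{Pacific J. Math.} 336 (2025), 29--61.

\bibitem[BMR22]{BMR} M.~Bate, B.~Martin and G.~R\"ohrle, Overgroups of regular unipotent elements in reductive groups, \emph{Forum Math. Sigma} 10 (2022).

\bibitem[GL06]{GL} R.~Gow and T.~J.~Laffey, On the decomposition of the exterior square of an indecomposable module of a cyclic $p$-group, \emph{J. Group Theory} 9 (2006), 659--672.

\bibitem[Hes79]{Hes} W.~H.~Hesselink, Nilpotency in classical groups over a field of characteristic $2$, \emph{Math. Z.} 166 (1979), 165--181.

\bibitem[His84]{Hiss} G.~Hiss, Die adjungierten Darstellungen der Chevalley-Gruppen, \emph{Arch. Math.} 42 (1984), 408--416.

\bibitem[Jan03]{Jan} J.~C.~Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

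\bibitem[Kor18a]{Kor} M.~Korhonen, Unipotent elements forcing irreducibility in linear algebraic groups, \emph{J. Group Theory} 21 (2018), 365--396. Numbering as in arXiv:1712.03861.

\bibitem[Kor18b]{Thesis} M.~Korhonen, \emph{Reductive overgroups of distinguished unipotent elements in simple algebraic groups}, PhD thesis, EPFL, 2018.

\bibitem[Kor20]{Kor20} M.~Korhonen, Hesselink normal forms of unipotent elements in some representations of classical groups in characteristic two, \emph{J. Algebra} 559 (2020); arXiv:1908.09661.

\bibitem[Kor21]{Kor21} M.~Korhonen, Decomposition of exterior and symmetric squares in characteristic two, \emph{Linear Algebra Appl.} 624 (2021); arXiv:2101.01365.

\bibitem[Law95]{Law} R.~Lawther, Jordan block sizes of unipotent elements in exceptional algebraic groups, \emph{Comm. Algebra} 23 (1995), 4125--4156.

\bibitem[LS12]{LS} M.~W.~Liebeck and G.~M.~Seitz, \emph{Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras}, Amer. Math. Soc., 2012.

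\bibitem[L\"ub01]{Lub} F.~L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, \emph{LMS J. Comput. Math.} 4 (2001), 135--169.

\bibitem[MT21]{MT} G.~Malle and D.~M.~Testerman, Overgroups of regular unipotent elements in simple algebraic groups, \emph{Trans. Amer. Math. Soc. Ser. B} 8 (2021), 788--822.

\bibitem[SS97]{SS} J.~Saxl and G.~M.~Seitz, Subgroups of algebraic groups containing regular unipotent elements, \emph{J. London Math. Soc.} 55 (1997), 370--386.

\bibitem[Spa82]{Spa} N.~Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

\bibitem[TZ13]{TZ} D.~Testerman and A.~Zalesski, Irreducibility in algebraic groups and regular unipotent elements, \emph{Proc. Amer. Math. Soc.} 141 (2013), 13--28.

\end{thebibliography}

\end{document}
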